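\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Str}{\mathrm{Str}\,}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\st}{\mathsf{t}}

\begin{document}

\title{Unification Scale, Chiral Matter, And Torsion In Local $G_2$ Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedmann and Witten computed the threshold corrections to grand unification in $M$-theory that come from the $SU(5)$ vector multiplet. They added matter as pointlike fields and left the Higgs triplet mass free. We compute the whole $SU(5)$-violating one-loop correction in the seven-dimensional gauge theory that also describes the matter, whose background is a Higgs bundle with singular sources. For any metric and any strength of the Higgs field, each matter tower contributes a Reidemeister torsion and the determinant of the kinetic matrix of its massless modes. This rests on a relative Cheeger--M\"uller theorem for Witten Laplacians with Coulomb singularities, which we prove. We obtain formulas for the unification scale and the effective triplet mass, and apply them to lens spaces, including models with the charged spectrum of the supersymmetric standard model.
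\end{abstract}

\section{Introduction}

The three gauge couplings of the standard model nearly meet at high energy \cite{gqw}, and with supersymmetry they do so at about $2\times10^{16}$ GeV \cite{drw}. Comparing this observation with a particular theory requires the threshold corrections due to its heavy particles \cite{kap}. These determine how the apparent unification scale $M_{GUT}$ is related to the size of the extra dimensions, and by how much the couplings fail to meet.

In $M$-theory on a manifold of $G_2$ holonomy, $SU(5)$ gauge fields live on a three-manifold $Q$, and Wilson lines can break them to the standard model. Friedmann and Witten \cite{fw} summed the Kaluza-Klein modes of the $SU(5)$ vector multiplet and found
\begin{equation}\label{fw}
M_{GUT}^3=\frac{L(Q)}{V_Q},\qquad L(Q)=\exp(\T_\omega-\T_\OO).
\end{equation}
Here $V_Q$ is the volume, and $\T_\omega$, $\T_\OO$ are the Ray-Singer torsions \cite{rs} of the flat bundles seen by the broken and unbroken generators. These modes leave $\sin^2\theta_W$ unchanged. Chiral matter, which comes from conical singularities \cite{aw}, was then included as four-dimensional fields running up to an $SU(5)$-invariant cutoff, with the Higgs triplet mass $m_T$ as an input. Later work has used the same prescription \cite{ab}.

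Pantev and Wijnholt \cite{pw} showed how to describe gauge fields and matter together, by a larger seven-dimensional gauge theory with a background Higgs field; see also \cite{bchs}. Each massless matter field then belongs to an infinite tower, and the tower feels the Wilson lines. The analogous towers have been summed for D6-branes on toroidal orbifolds \cite{ls}, and Donagi and Wijnholt related them to holomorphic torsion in $F$-theory \cite{dw}. We know of no such computation for a chiral Higgs bundle on a curved $Q$.

The obstacle is that chirality requires sources, at which the Higgs field is infinite. Analytic and combinatorial torsion have been compared on closed manifolds \cite{cm,bz}, recently also for superconnections \cite{mick}, on manifolds with boundary \cite{bm}, and for wedge metrics \cite{ars}. Heat expansions for Witten Laplacians on complete manifolds are developed in \cite{dy}. None of these treats the $r^{-4}$ potential at a point source. We avoid the need for a heat expansion there by comparing two Wilson lines from the start, which is all that $SU(5)$ breaking calls for.

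We find the following.

(1) The difference of analytic torsions for two Wilson lines equals the difference of the Reidemeister torsions of an explicit finite complex. The Higgs bundle may have any rank, and the sources may be points, circles or excised graphs.

(2) The $SU(5)$-violating correction is therefore determined by topology and by the norms of the massless wave functions. In (\ref{fw}), $L(Q)$ acquires a factor from the towers of ${\bf 10}$'s, and $m_T$ becomes calculable. The result is (\ref{main}).

(3) Matter towers can change $\sin^2\theta_W$, even when they contain no massless particle. In one example, the effective $m_T$ is multiplied by the square of a linking number.

(4) A pair of opposite point sources can give massless Higgs doublets without massless triplets. Then $m_T=L(Q)/(Z\widetilde Z)^{1/2}$ exactly, where $Z$ and $\widetilde Z$ normalize the two doublets.

Section 2 describes the models. Section 3 states the torsion theorem and derives the threshold formula, and section 4 evaluates it in examples. Sections 5 and 6 discuss the scales and the limits of the computation. The theorem is proved in Appendices A and B, and Appendix C supplies two estimates for section 4.

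\section{Review Of Local Models}

Let $Q$ be a closed oriented three-manifold with $b_1(Q)=0$. We consider super Yang-Mills theory on ${\bf R}^4\times Q$ with a simply-laced gauge algebra that contains $su(5)$ as a regular subalgebra. A supersymmetric background is a flat complex connection together with a harmonic Hermitian metric $h$ \cite{pw,bchs}. If the background commutes with $SU(5)$, the adjoint bundle is
\begin{equation}
{\bf 24}\ \oplus\ \bigl({\bf 5}\otimes E_{\bf 5}\,\oplus\,{\bf 10}\otimes E_{\bf 10}\,\oplus\,\text{duals}\bigr)\ \oplus\ \text{singlets},
\end{equation}
with flat bundles $E_{\bf 5}$, $E_{\bf 10}$. We write $E$ for either of them.

In an abelian model, $E$ is a sum of flat unitary line bundles, each with its metric multiplied by a factor $e^{-2f}$. The Higgs field is $df$, the function $f$ is an electrostatic potential, and the Laplacian is that of Witten \cite{morse}. For large $f$ the light modes concentrate at the critical points, which correspond to the conical singularities of \cite{aw}.

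\bigskip\noindent{\it The Sources}

Let the source $\Sigma$ be a finite disjoint union of points and smooth circles, and let $r$ be the distance to it. We allow $E$ to be any flat complex vector bundle on $Q\setminus\Sigma$, subject to one assumption. Near each component of $\Sigma$, it is a sum of flat subbundles $E_i$, and $h$ lies between constant multiples of $\oplus_i e^{-2f_i}h_i$. Here $h_i$ is invariant under radial parallel transport, and
\begin{equation}\label{source}
f_i=a_i/r\quad\text{at a point},\qquad f_i=-a_i\log r\quad\text{at a circle}.
\end{equation}
We call $E_i$ positive or negative according to the sign of the constant $a_i$. If $a_i=0$, we call it regular and require it to extend across the source. Abelian models with point charges and uniformly charged circles satisfy this assumption.

A more complicated source, such as a graph, can be cut out along a smooth surface, as in \cite{pw,bchs}. We call such a surface a wall and include it in $\Sigma$. At a wall, $f_i=0$, each summand is declared positive, negative or regular, and only the regular ones continue past it.

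To define the exterior derivative $d$, take the forms $u$ for which $u$ and $du$ are square-integrable and whose negative components vanish near $\Sigma$. For regular components, $du$ is computed across $\Sigma$. The domain of $d$ is the closure of this space in the norm $\|u\|+\|du\|$. At a wall, this gives the usual absolute and relative boundary conditions. Passing to $E^*$ exchanges positive and negative summands, so the Hodge star identifies $d$ on $E^*$ with the adjoint $d^*$ on $E$, up to sign.

We will not use the harmonicity of $h$ in the general argument. The metric of $Q$ need only lie between constant multiples of a smooth one, so it may have conical points.

\bigskip\noindent{\it Wilson Lines And Kaluza-Klein Modes}

We break $SU(5)$ with a flat unitary line bundle $\ell$ on $Q$. A standard model representation $R$ of hypercharge $Y$ is twisted by $\omega_R=\ell^{6Y}$. The bundle in (\ref{fw}) is $\ell^{\pm5}$, which we assume to be acyclic. Let $I_a(R)$ be the trace of the square of a generator of $U(1)$, $SU(2)$ or $SU(3)$, for $a=1,2,3$. The matter representations are:
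\[
\begin{array}{c|c|c|c}
 & R&\omega_R&(I_1,I_2,I_3)\\ \hline
{\bf 5}&\sh=({\bf 1},{\bf 2})^{1/2}&\ell^{3}&(1/2,\,1/2,\,0)\\
&\st=({\bf 3},{\bf 1})^{-1/3}&\ell^{-2}&(1/3,\,0,\,1/2)\\ \hline
{\bf 10}&\sq=({\bf 3},{\bf 2})^{1/6}&\ell&(1/6,\,3/2,\,1)\\
&\su=(\overline{\bf 3},{\bf 1})^{-2/3}&\ell^{-4}&(4/3,\,0,\,1/2)\\
&\se=({\bf 1},{\bf 1})^{1}&\ell^{6}&(1,\,0,\,0)
\end{array}
\]
The sum of $I_a$ over an $SU(5)$ multiplet is proportional to $k_a=(5/3,1,1)$.

Let $\Delta_k$ be the Laplacian on $k$-forms with values in $E\otimes\omega_R$. Its eigenvalues are squared masses. Zero-forms give vector multiplets and one-forms give chiral multiplets \cite{fw,pw,bchs}. By the Hodge star, three-forms and two-forms give the corresponding multiplets in $\overline R$. We assume $H^0=H^3=0$ in the matter towers, so that there are no extra charged massless gauge bosons. The number of massless chiral multiplets in $R$ or $\overline R$ is then $n_R=\dim H^1+\dim H^2$.

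\section{The Threshold Corrections With Matter}

\subsection{The Relative Torsion}

Consider first a finite-dimensional complex with an inner product. Choose bases of its cohomology, and let $G_k$ be the Gram matrix of the harmonic representatives in degree $k$. In the conventions of \cite{fw}, the torsion $\T$ is given by
\begin{equation}\label{defT}
\K=\frac12\sum_k(-1)^{k+1}k\log\det{}'\Delta_k,\qquad
\T=\K-\frac12\sum_k(-1)^k\log\det G_k .
\end{equation}

For the towers we need only differences. Fix $E$ and two flat unitary line bundles $\omega,\omega'$ on $Q$. For any quantity $X$, write
\[
[X]=X(E\otimes\omega)-X(E\otimes\omega').
\]
Put $\theta(t)=\sum_k(-1)^kk\,\Tr e^{-t\Delta_k}$, and define
\begin{equation}\label{defK}
[\K]=\frac12\int_0^\infty\frac{dt}{t}\Bigl([\theta(t)]-(1-e^{-t})[\theta(\infty)]\Bigr).
\end{equation}
This is the zeta function regularization of the difference of the sums in (\ref{defT}), in a fixed unit of mass. The second formula in (\ref{defT}) then defines $[\T]$.

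There is also a finite complex $C(E\otimes\omega)$. Triangulate $Q$ so that a closed tubular neighborhood $N$ of $\Sigma$ is a subcomplex, and take cochains with values in $E\otimes\omega$. Negative components are required to vanish on $N$. Positive components are omitted on the interior cells of $N$. Regular components are unrestricted. For a line bundle, this is the relative complex
\begin{equation}\label{rel}
C^\bullet(Q\setminus{\rm int}\,N_+,\,N_-;\,E\otimes\omega),
\end{equation}
where $N_\pm$ surround the positive and negative sources.

On each cell choose a frame of $E$, the same for both Wilson lines, and a unit vector in $\omega$. Declare the resulting cochains orthonormal. Then (\ref{defT}) gives the Reidemeister torsion, which we call $\tau$. The choice of frames cancels in $[\tau]$.

\medskip\noindent{\bf Theorem.} {\it Let $(E,h)$ have sources as in section 2. The Laplacians have discrete spectrum, with a polynomially bounded counting function. Their zero modes represent the cohomology of $C(E\otimes\omega)$. The integral (\ref{defK}) converges, and for any bases of the cohomology,}
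\begin{equation}\label{thm}
[\T]=[\tau].
\end{equation}

The proof occupies Appendices A and B. For smooth data on a closed manifold, or with ordinary boundaries, (\ref{thm}) follows from \cite{bz,bm}. What is new is that it holds with the singularities (\ref{source}).

\subsection{Sum Over The Towers}

A vector multiplet contributes $-3I_a$ to the beta function coefficient, and a chiral multiplet contributes $I_a$. With a proper time cutoff $t_0$, the one-loop formula of \cite{kap,fw} is thus
\begin{equation}\label{loop}
\frac{16\pi^2}{g_a^2(\mu)}=\frac{16\pi^2k_a}{g_M^2}
+\sum_R I_a(R)\int_{t_0}^\infty\frac{dt}{t}\,e^{-t\mu^2}
\bigl(\Tr e^{-t\Delta_1}-3\,\Tr e^{-t\Delta_0}\bigr).
\end{equation}
Here $g_M$ is the tree level coupling, and $R$ and $\overline R$ are summed separately. We take $\mu$ far below all nonzero masses $m$ and drop terms of order $\mu^2/m^2$.

Combine a matter representation with its conjugate. The traces in degrees $0,1,2,3$ now have coefficients $-3,1,1,-3$, so they add up to $2\theta(t)-3\chi$, where $\chi=\sum_k(-1)^k\Tr e^{-t\Delta_k}$ is the Euler characteristic.

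Next compare two members of one $SU(5)$ multiplet. By (\ref{local}) below, $[\chi]=0$, and $[\theta(t)]$ is exponentially small as $t\to0$. The cutoff can therefore be removed in the difference. Also, $[\chi]=0$ gives $[\dim H^1]=[\dim H^2]$, so that $[\theta(\infty)]=[n]/2$. It follows from (\ref{defK}) that the difference is
\begin{equation}\label{diff}
2\int_0^\infty\frac{dt}{t}\,e^{-t\mu^2}[\theta(t)]=4[\K]-2[n]\log\mu .
\end{equation}

Let $Z_R$ and $\widetilde Z_R$ be the Gram matrices of the harmonic one-forms for $R$ and $\overline R$. Up to a common factor, these are the kinetic matrices of the massless fields. Use in $H^2$ the basis dual to that of the $\overline R$ modes, so that $\det G_2=1/\det\widetilde Z_R$. Define
\begin{equation}\label{z}
z_R=e^{-2\tau_R}\det Z_R\,\det\widetilde Z_R ,
\end{equation}
where an empty determinant is 1. This does not depend on the cohomology bases, and it is multiplicative if $E$ is an orthogonal sum of flat bundles. The theorem says that $4[\K]=-2[\log z]$.

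The ${\bf 24}$ does not couple to the Higgs field. For it we apply the theorem with $E$ trivial and no sources. The unbroken generators have $G_0=V_Q$ and $G_3=1/V_Q$, and we recover the result of \cite{fw}, now also when $Q$ has conical points.

A term common to all members of a multiplet is proportional to $k_a$. We absorb all such terms in a constant $g_*$, independent of $a$ and $\mu$, and obtain
\begin{equation}\label{all}
\frac{16\pi^2}{g_a^2(\mu)}=\frac{16\pi^2k_a}{g_*^2}
+b_a^V\log\frac{M_0^2}{\mu^2}
-2\sum_{R=\sh,\st,\sq,\su,\se}I_a(R)\log\bigl(\mu^{n_R}z_R\bigr).
\end{equation}
Here $b^V_a=(0,-6,-9)$ and $M_0^3=L(Q)/V_Q$. No nonzero eigenvalue appears in this formula.

The dependence on $Z_R$ is the one that supergravity requires \cite{kl}. The remainder is independent of the moduli, in agreement with the holomorphy argument of \cite{fw}. Those arguments do not give its value, which (\ref{all}) identifies as Reidemeister torsion.

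\subsection{The Unification Scale And The Triplet Mass}

Suppose that the massless matter consists of complete $SU(5)$ multiplets and one pair of doublets, so that $n_\sq=n_\su=n_\se$ and $n_\sh=n_\st+2$. Let $b_a$ be its beta function coefficients, gauge multiplets included. We define $g_{GUT}$, $M_{GUT}$ and the effective triplet mass $m_T$ by matching to the form used in \cite{fw},
\begin{equation}\label{fit}
\frac{16\pi^2}{g_a^2(\mu)}=\frac{16\pi^2k_a}{g_{GUT}^2}
+b_a\log\frac{M_{GUT}^2}{\mu^2}+2I_a(\st)\log\frac{M_{GUT}^2}{m_T^2}.
\end{equation}
There need not be a particle of mass $m_T$.

Put $A_a=16\pi^2/k_ag_a^2$, and form the two combinations of \cite{hmy}. From (\ref{all}) and the table,
\begin{equation}
\begin{aligned}
5A_1-3A_2-2A_3&=72\log\frac{M_0}{\mu}+6\log\frac{z_\sq^2}{z_\su z_\se},\\
3A_2-2A_3-A_1&=\frac{12}{5}\log\frac{z_\st}{\mu^2z_\sh}+\frac65\log\frac{z_\su^3z_\se}{z_\sq^4}.
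\end{aligned}
\end{equation}
From (\ref{fit}), they equal $72\log(M_{GUT}/\mu)$ and $\frac{24}{5}\log(m_T/\mu)$. This gives our main formulas:
\begin{equation}\label{main}
\boxed{\;
\begin{aligned}
M_{GUT}^3&=\frac{L_{\rm eff}}{V_Q},\qquad
L_{\rm eff}=L(Q)\left(\frac{z_\sq^2}{z_\su z_\se}\right)^{1/4},\\
m_T&=\left(\frac{z_\st}{z_\sh}\right)^{1/2}\left(\frac{z_\su^3z_\se}{z_\sq^4}\right)^{1/4}.
\end{aligned}\;}
\end{equation}
The towers of ${\bf 5}$'s never move the unification scale, while the ${\bf 10}$'s affect both quantities. The correction to the $SU(5)$ prediction for $\sin^2\theta_W$, or equivalently for $\alpha_3$, is
\begin{equation}
\frac5{\alpha_1}-\frac{12}{\alpha_2}+\frac7{\alpha_3}=\frac{9}{2\pi}\log\frac{M_{GUT}}{m_T},\qquad \alpha_a=\frac{4\pi}{A_a}.
\end{equation}

\section{Some Explicit Models}

We take $Q={\bf S}^3/{\bf Z}_q$, with the generator $\gamma$ acting by the same phase on both complex coordinates. Then \cite{rs,fw}
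\begin{equation}
\T_\OO=-\log q,\qquad \T_\omega=\log|\omega(\gamma)-1|^2\quad(\omega\ne\OO),
\end{equation}
and every non-trivial $\omega$ is acyclic. The backgrounds will be abelian. They exist for any arrangement of sources with total charge zero, since one only has to solve Poisson's equation. In this section, $\omega$ denotes the full holonomy of $E\otimes\omega_R$.

\subsection{Points And Circles}

The complex $C$ in (\ref{rel}) fits into exact sequences
\begin{equation}\label{seq}
\begin{gathered}
0\to C(N_+,\partial N_+)\to C(Q)\to C(Q\setminus{\rm int}\,N_+)\to0,\\
0\to C\to C(Q\setminus{\rm int}\,N_+)\to C(N_-)\to0 .
\end{gathered}
\end{equation}
A point source supplies a single cell, of degree 3 if it is positive and 0 if it is negative. A circle $K$ supplies two cells, of degrees $2,3$ or $0,1$, joined by the coboundary $\omega(K)-1$. Call $K$ untwisted if $\omega(K)=1$.

Suppose that all untwisted circles have the same sign. Then the map from $H^1(Q\setminus N_+)$ to $H^1(N_-)$ vanishes. The long exact sequences give the following basis of massless modes in $R$:
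\begin{itemize}
\item For each negative point or untwisted negative circle, there is a class $du$. The section $u$ is flat and of unit length near that source, and zero near the other sources.
\item For each untwisted positive circle, there is a class with period 1 around that circle and period 0 around the others.
\end{itemize}
If $\omega$ is trivial, the classes $du$ sum to zero and we omit one of them. The modes in $\overline R$ are obtained by reversing the signs of the sources.

In these bases both long exact sequences are unimodular. Torsion is additive in exact sequences \cite[Theorem 3.2]{milnor}, so
\begin{equation}\label{rule}
\tau=\T_\omega-\sum_{K:\ \omega(K)\ne1}\log|\omega(K)-1| .
\end{equation}

\subsection{A Tower With No Massless Modes}

Take one circle $K_\pm$ of each sign, both generating $H_1(Q)$. For non-trivial $\omega$ there are no zero modes, and (\ref{rule}) applies.

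For trivial $\omega$, consider $q$ times the linking number with $K_+$. This maps $H_1(Q\setminus K_+)$ to ${\bf Z}$, sends the meridian to $q$, and induces an isomorphism $H_1(Q)\to{\bf Z}_q$. It is therefore an isomorphism. The class of $K_-$ is the integer $n=q\,{\rm lk}(K_+,K_-)$, which is prime to $q$. The only homology of the pair in (\ref{rel}) is thus ${\bf Z}_{|n|}$ in degree 1. There are again no zero modes, and
\begin{equation}
\tau=-\log|n| .
\end{equation}

For example, let $q=2$ and $\ell(\gamma)=-1$, so that $n$ can be any odd integer. Then $\tau=0$ for the non-trivial holonomy. A tower of ${\bf 10}$'s with trivial $E$ has $z_\sq=1$ and $z_\su=z_\se=n^2$. Its effect in (\ref{main}) is
\begin{equation}
L_{\rm eff}\to L_{\rm eff}/|n|,\qquad m_T\to n^2\,m_T .
\end{equation}
If $E$ has holonomy $-1$, both factors are inverted, and $m_T/M_{GUT}$ is multiplied by $|n|^{-7/3}$. For $n=7$ this is about $10^{-2}$, the ratio quoted in \cite{fw} as improving the fit to the measured couplings. These factors are exact for every metric and every magnitude of the charges.

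\subsection{Doublet-Triplet Splitting}

Now take a tower of ${\bf 5}$'s with two point sources $p_\pm$ of strengths $\pm a$, and give $E$ the holonomy of $\ell^2$. The triplets have trivial holonomy, and by section 4.1 they have no zero modes. The doublets have holonomy $\omega=\ell^5$, and there is one massless doublet of each hypercharge. This is a version of the Wilson line mechanism of \cite{split}.

A harmonic form minimizes the norm in its class. So the norms of the two doublets are weighted capacities,
\begin{equation}\label{cap}
Z=\inf_{u=1\ {\rm near}\ p_-}\int_Q e^{-2f}|du|^2,\qquad
\widetilde Z=\inf_{v=1\ {\rm near}\ p_+}\int_Q e^{2f}|dv|^2,
\end{equation}
where $u$ and $v$ are sections of $\omega$ and $\omega^{-1}$. By (\ref{rule}), $\tau_\sh=\T_\omega$ and $\tau_\st=\T_\OO$. Apart from any factor due to ${\bf 10}$'s, we get
\begin{equation}\label{dipole}
m_T=\frac{L(Q)}{(Z\widetilde Z)^{1/2}} .
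\end{equation}
The invariant that fixes the unification scale in (\ref{fw}) thus also enters the triplet mass. The derivation applies to any $Q$ of section 2.

Replace $f$ by $\kappa f$. We show in Appendix C that, for a smooth metric,
\begin{equation}\label{limits}
\lim_{\kappa\to0}\kappa\,m_T=\frac{L(Q)}{8\pi a},\qquad
\lim_{\kappa\to\infty}\frac{\log m_T}{\kappa}=c_--c_+ .
\end{equation}
Here $c_-$ is the infimum of the levels $c$ for which $\omega$ is non-trivial on the component of $\{f<c\}$ around $p_-$. Likewise $c_+$ is the corresponding supremum for $\{f>c\}$ and $p_+$.

Two heuristic checks, which are not part of the derivation, connect this with \cite{fw}. For small $\kappa$, the main change in the spectrum is that the constant zero-form and three-form of the triplet tower acquire $m^2\approx8\pi\kappa a/V_Q$. Using $\K_\OO=\T_\OO+\log V_Q$, one finds $m_T=e^{\K_\sh-\K_\st}\approx L(Q)/8\pi\kappa a$, as in (\ref{limits}).

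For large $\kappa$, suppose that $f$ has just two saddle points. The minimizers in (\ref{cap}) jump by $|\omega(\gamma)-1|$ across these saddles, and the jumps cancel the factor $e^{\T_\omega}$ in $L(Q)$. What remains is $q\,e^{-\kappa(c_+-c_-)}$ times Gaussian integrals. This is the mass generated by the $q$ gradient lines joining the saddles, which represent the membrane instantons invoked in \cite{fw}.

\subsection{Three Families And Two Higgs Doublets}

The preceding examples concern single towers. For a complete charged spectrum, start with $E_6$. Then $E_{\bf 10}$ has rank two and $E_{\bf 5}=(\det E_{\bf 10})^{-1}$. An abelian background has two towers of ${\bf 10}$'s, with potentials $f$ and $f'$, and one tower of ${\bf 5}$'s, with potential $-f-f'$.

Let $q\geq4$ be even, let $\ell(\gamma)=-1$, and put $\eta=e^{2\pi i/q}$. Choose three points $p_i$ and circles $K_1$, $K_2$ in the classes $\gamma$, $\gamma^2$. Arrange the sources as follows, with the charges of $f$ and $f'$ cancelling on $K_1$:
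\[
\begin{array}{c|c|c|c}
\text{tower}&\text{holonomy of }E&\text{positive}&\text{negative}\\ \hline
{\bf 10}&\eta&K_1&p_1,p_2,p_3\\
{\bf 10}'&\eta^{-1}&K_2&K_1\\
{\bf 5}&1&p_1,p_2,p_3&K_2
\end{array}
\]

The holonomies in the first two towers are $\pm\eta^{\pm1}$, for which neither circle is untwisted. The first tower therefore has three massless ${\bf 10}$'s and the second has no massless modes. In the last tower $K_2$ is untwisted. The doublets have holonomy $-1$ and give one $\sh$ and four $\overline\sh$. The triplets have trivial holonomy and give three $\overline\st$. This is exactly the charged spectrum of the minimal supersymmetric standard model.

For holonomy $\zeta$ in the first tower, and so $\overline\zeta$ in the second, (\ref{rule}) gives $\tau=\log|\zeta-1|$ and $\tau'=-\log|\zeta+1|$. We have $\zeta=\eta$ for $\su$ and $\se$, and $\zeta=-\eta$ for $\sq$. In the last tower, $\tau_\sh-\tau_\st=\log L(Q)=\log4q$. Hence
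\begin{equation}\label{mssm}
\begin{aligned}
L_{\rm eff}&=4q\,\tan^2\frac{\pi}{q}\,\left(\frac{\det Z_\sq}{\det Z_\su}\right)^{1/2},\\
m_T&=4q\,\cot^4\frac{\pi}{q}\ \frac{\det Z_\su}{\det Z_\sq}
\left(\frac{\det\widetilde Z_\st}{Z_\sh\det\widetilde Z_\sh}\right)^{1/2}.
\end{aligned}
\end{equation}
For $q=4$, the holonomies of $\sq$ and $\su$ are complex conjugates, and so are $Z_\sq$ and $Z_\su$. In that model $M_{GUT}^3=16/V_Q$ with all towers included, whatever the metric and the positions of the sources.

\section{Couplings And Scales With Matter}

Let $X$ be the $G_2$ manifold. The tree level relations of \cite{fw} for Newton's constant and the eleven-dimensional Planck mass involve the thresholds only through the relation between $V_Q$ and $M_{GUT}$. If we neglect the difference between $g_{GUT}$ and $g_M$, as is done there, they become
\begin{equation}
G_N=\frac{\alpha_{GUT}^3L_{\rm eff}^{2/3}}{32\pi^2M_{GUT}^2}\,\frac{V_Q^{7/3}}{V_X},\qquad
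M_{11}=\frac{2\pi M_{GUT}}{(\alpha_{GUT}L_{\rm eff})^{1/3}} .
\end{equation}
The same substitution applies to the factor $L(Q)^{2/3}$ in their estimate of the proton decay amplitude.

On a given lens space, $L(Q)$ is at most $4q$. Section 4.2 shows that the factor supplied by a single matter tower has no upper bound and no positive lower bound. A bound on $G_N$ of the kind proposed in \cite{fw} must therefore take account of the sources as well as of $Q$.

\section{Limitations Of The Computation}

Our results are one-loop statements in the two-derivative gauge theory, with the conditions at the sources given in section 2. Close to a source the Higgs field reaches the Planck scale, and a completion in $M$-theory might put further charged fields there. These would have to be added to (\ref{all}). We have not embedded the examples in compact $G_2$ manifolds.

The universal coupling $g_*$ depends on the cutoff and is not determined. When there are massless modes, the matrices $Z_R$ depend on the metric, and in general we have them only as solutions of variational problems such as (\ref{cap}).

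The model of section 4.4 also has singlets and two extra $U(1)$'s. We have not studied its Yukawa couplings or supplied a symmetry that forbids rapid proton decay. Finally, the proton decay constant $C$ and the conjectured bound on $V_X/V_Q^{7/3}$ in \cite{fw} are not addressed here.

\appendix

\section{A Gluing Law For The Relative Torsion}

Comparing two representations in order to cancel local terms goes back to Ray and Singer \cite{rs}. The rotation used below is modeled on Lesch's treatment \cite{lesch} of Vishik's gluing argument \cite{vishik}. Here we need neither a heat expansion nor a product structure along the cut.

Let $\widetilde Q$ be the cover of $Q$ with finite deck group $\Gamma=H_1(Q;{\bf Z})$. For open $U\subset Q$, let $\D(U)$ be the complex of square-integrable $E$-valued forms on the preimage of $U$. We impose the conditions of section 2 at $\Sigma$ and no condition at $\partial U$. Twisting by $\omega$ means restricting to forms on which $\Gamma$ acts by the character $\omega$.

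We consider finite sums of such complexes. We allow $d$ to be changed by a bounded pointwise operator of degree one, keeping $d^2=0$. All such operators are taken to commute with $\Gamma$. Put $D=d+d^*$ and $\Delta=D^2$, and let $\Pi$ project on the zero modes.

Call a complex {\it tame} if $\Delta$ has discrete spectrum with a polynomially bounded counting function. A bounded change of $d$ moves the eigenvalues of $D$ by a bounded amount, so it preserves tameness.

\bigskip\noindent{\it Short Times}

For a tame complex and a bounded pointwise operator $P$, we claim that
\begin{equation}\label{local}
\bigl|[\Tr Pe^{-t\Delta}]\bigr|\le C\,\|P\|\,e^{-c/t}\,\Tr e^{-t\Delta/2},
\end{equation}
where $C,c>0$ depend only on $Q$ and its metric.

We use the Davies--Gaffney argument \cite{dg}. For a real Lipschitz function $\varphi$ on $\widetilde Q$, we have $e^{\pm\varphi}De^{\mp\varphi}=D\pm S$, with $S=(d\varphi\wedge)^*-d\varphi\wedge$. If $v=e^\varphi e^{-t\Delta}u$, then
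\[
\frac{d}{dt}\|v\|^2=-2\,{\rm Re}\,\langle(D+S)v,(D-S)v\rangle\le2\|S\|^2\|v\|^2 .
\]
Let $B,B'$ be sets at positive distance, and take $\varphi$ to be $\lambda$ times the distance to $B$. Optimizing in $\lambda$ gives $\|1_{B'}e^{-t\Delta}1_B\|\le e^{-2c/t}$ for some $c>0$.

The $j$th singular value of this operator is also at most $e^{-t\lambda_j}$, where $\lambda_j$ is the $j$th eigenvalue of $\Delta$. Taking the geometric mean of the two bounds, its trace norm is at most $e^{-c/t}\,\Tr e^{-t\Delta/2}$.

The trace in the sector $\omega$ is $|\Gamma|^{-1}\sum_\gamma\overline{\omega(\gamma)}\,\Tr\gamma Pe^{-t\Delta}$. The term $\gamma=1$ cancels between the two sectors. Since $\Gamma$ acts freely, we can partition $\widetilde Q$ into finitely many sets, each at positive distance from its translates. Applying the trace norm bound to these sets proves (\ref{local}).

Thus (\ref{defK}) converges. Taking $P=(-1)^k$ and $t\to0$ also gives $[\chi]=0$.

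\bigskip\noindent{\it Conjugation}

Let $g_s$ be invertible bounded pointwise operators of degree zero, affine in $s$. Suppose that $g_s^{\pm1}$ preserve the domain of $d$ and have bounded pointwise commutators with it. Put $d_s=g_s\,d\,g_s^{-1}$, and transport the cohomology bases by $g_s$. We claim that $[\T]$ is independent of $s$.

With $\alpha=\dot g g^{-1}$, we have $\dot d=\alpha d-d\alpha$. Nonzero modes come in pairs of unit vectors $u,v$, of degrees $k$ and $k+1$, with $du=mv$ and $d^*v=mu$. Such a pair contributes $(-1)^{k+1}e^{-tm^2}$ to $\theta$. First order perturbation theory gives
\[
\dot m={\rm Re}\,\langle v,\dot d\,u\rangle=m\,{\rm Re}\bigl(\langle v,\alpha v\rangle-\langle u,\alpha u\rangle\bigr),
\]
to be summed over the pairs at a degenerate level. Since $|\dot m|\le\|\dot d\|$, tameness lets us differentiate term by term:
\[
\dot\theta(t)=2t\,\partial_t\,{\rm Re}\,\Str\alpha e^{-t\Delta}.
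\]

Insert this in (\ref{defK}). The boundary term at $t=0$ vanishes by (\ref{local}), and that at infinity gives $[\dot\K]={\rm Re}\,[\Str\alpha\Pi]$. Both limits are locally uniform in $s$, the second because the dimension of the cohomology is constant.

On the other hand, a harmonic representative changes by $\alpha$ times itself plus an exact form. Hence the derivative of $\log\det G_k$ is $2\,{\rm Re}\,\Tr\alpha\Pi_k$. The two variations cancel in (\ref{defT}).

\bigskip\noindent{\it Gluing}

Let $W=U\cup V$ and $Y=U\cap V$, with $\D(U)$ and $\D(V)$ tame. Suppose that there is a smooth function $\beta:W\to[0,\pi/2]$ with bounded gradient, equal to 0 near $U\setminus V$ and to $\pi/2$ near $V\setminus U$. In the rest of this appendix, put $c=\cos\beta$ and $s=\sin\beta$. The map
\[
\Phi(u,v)=(cu+sv,\ cv-su)
\]
is unitary from $\D(U)\oplus\D(V)$ to $\D(W)\oplus\D(Y)$.

Both $\Phi$ and its inverse preserve the domains. Indeed, they involve only restriction, multiplication by $c$ and $s$, and extension by zero across places where the form already vanishes. Under $\Phi$, the differential becomes $d_0=d_W\oplus d_Y$ plus a bounded pointwise term. So $\D(W)$ and $\D(Y)$ are tame.

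Now conjugate by
\[
g=\begin{pmatrix}(c+s)^{-1}&0\\ s-c&c+s\end{pmatrix},
\]
where the lower left entry includes restriction from $W$ to $Y$. The straight path from 1 to $g$ is triangular, with diagonal entries bounded away from zero, so it leaves $[\T]$ unchanged. With $\rho=s/(c+s)$, we have
\[
g\Phi(u,v)=\bigl((1-\rho)u+\rho v,\ v-u\bigr).
\]
The differential is now $d_0+b$, where $b(w,y)=(-d\rho\wedge y,\,0)$.

A further conjugation by ${\rm diag}(\epsilon,1)$ turns it into $d_\epsilon=d_0+\epsilon b$. We may therefore compute $[\T(U)]+[\T(V)]$ by letting $\epsilon\to0$.

The eigenvalues that stay away from zero contribute $[\K(W)]+[\K(Y)]$ in the limit. This follows from dominated convergence in (\ref{defK}), since (\ref{local}) is uniform in $\epsilon$.

The remaining modes form a finite complex, whose spectral projection is $\Pi+O(\epsilon)$ with $\Pi$ that of $d_0$. Identify it with $H(W)\oplus H(Y)$ by a unitary map close to the identity. Its differential is then $\epsilon\delta+O(\epsilon^2)$, where $\delta=\Pi b\Pi$ is the Mayer--Vietoris connecting map, up to sign.

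By the Mayer--Vietoris sequence, $d_\epsilon$ and $\delta$ have cohomology of the same dimensions. On this finite complex they therefore have the same rank in each degree. It follows that the nonzero singular values of $d_\epsilon/\epsilon$ tend to those of $\delta$, and that the harmonic projections converge. The contribution of these modes to $\K$ is
\[
\K(\delta)-\log\epsilon\,\sum_k(-1)^k\dim\bigl({\rm im}\,\delta\cap H^k(W)\bigr)+o(1).
\]

It remains to find the Gram matrices. Choose cocycles $(w_i,0)$ and $(x_j,y_j)$ for $d_0+b$, where the $w_i$ are an orthonormal harmonic basis of $({\rm im}\,\delta)^\perp\subset H(W)$ and the $y_j$ are one of $\ker\delta\subset H(Y)$. These form a basis of the cohomology. They are transported to $\epsilon(w_i,0)$ and $(\epsilon x_j,y_j)$. The Gram terms in (\ref{defT}) thus contribute
\[
-\log\epsilon\,\sum_k(-1)^k\dim\bigl(H^k(W)/{\rm im}\,\delta\bigr)+o(1).
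\]

The logarithms add up to $-\chi(W)\log\epsilon$, which cancels between the two Wilson lines. We conclude that
\begin{equation}\label{glue}
[\T(U)]+[\T(V)]=[\T(W)]+[\T(Y)]+[\tau_\delta].
\end{equation}
Here $\tau_\delta$ is the torsion of the finite complex $(H(W)\oplus H(Y),\delta)$. The bases of $H(W)$ and $H(Y)$ are declared orthonormal, and the cohomology is based through
\[
0\to{\rm coker}\,\delta\to H(U)\oplus H(V)\to\ker\delta\to0 .
\]
We have checked (\ref{glue}) for one choice of bases. Both sides change by the same determinants under any other choice, so it holds in general.

\section{The Behavior At The Sources}

We first establish tameness and compute the cohomology near a source. Changing the norm by bounded factors leaves the domain of $d$ and its cohomology unchanged. By the min-max principle on the quotient by $\ker d$, it changes the nonzero singular values by bounded factors. So we may use the model metric and consider one summand $E_i$ at a time. A regular summand presents no singularity.

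\bigskip\noindent{\it The Transverse Problem}

The space transverse to the source is $(0,1)\times S$. Here $S$ is a sphere of dimension $n=2$ or $1$, or a point ($n=0$) for a wall. A $k$-form on $S$, with or without a factor of $dr$, has radial weight
\[
w_k(r)=e^{-2f_i}\,r^{n-2k},\qquad0\le k\le n.
\]

Define $Iy(r)=-\int_r^1y$ for a positive source and $Iy(r)=\int_0^ry$ for a negative one. The squared Hilbert--Schmidt norm of $I$ on $L^2(w_k)$ is the integral of $w_k(r)/w_k(r')$ over $r<r'$ or $r'<r$, respectively. At a point or a wall, this ratio is bounded. At a circle, $w_k=r^p$, with $p>-1$ in the positive case and $p<1$ in the negative case. The integral is finite in every case.

Expand in eigenforms on $S$. The projections commute with $d$ and preserve vanishing near $r=0$, so the complex splits into orthogonal sectors of two kinds.

A harmonic $k$-form on $S$ gives the complex $\partial_r:L^2(w_k)\to L^2(w_k)$. At a positive source, $I$ is a right inverse, and the kernel consists of the constants, since $w_k$ is integrable. At a negative source, $I$ is a two-sided inverse. This is clear on functions vanishing near $r=0$, and follows in general by closure.

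A pair of eigenforms of degrees $k,k+1$ with singular value $\nu>0$ gives the complex
\[
x\mapsto(x',\nu x),\qquad(y,z)\mapsto\xi=z'-\nu y,
\]
with $x,y\in L^2(w_k)$ and $z,\xi\in L^2(w_{k+1})$. Put $J(y,z)=z/\nu$ and $J\xi=(-\xi/\nu,0)$. Since $w_k\le w_{k+1}$, we have $\|J\|\le1/\nu$. Also $J$ preserves supports and $dJ+Jd=1$, so the sector is acyclic for either sign of the source.

The first map is inverted by $x=Ix'$ up to an operator of rank one, and the second by $\xi\mapsto(0,I\xi)$. Because $I$ is Hilbert--Schmidt, the $j$th singular value of $d$ in this sector is at least a constant times $\max(\nu,\sqrt j)$.

Weyl's law on $S$ now shows that the transverse complex is tame. Its cohomology is $H(S;E_i)$ at a positive source and zero at a negative one. For the product with a Lipschitz domain in a coordinate patch of $\Sigma$, we expand in eigenforms on that domain as well. Eigenvalues add, so the product is tame, and its cohomology is given by the K\"unneth formula.

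\bigskip\noindent{\it Proof Of The Theorem}

All the open sets $U$ below have transverse piecewise smooth boundaries. We subdivide the triangulation so that their closures are subcomplexes, which does not affect $[\tau]$. Let $C(U)$ be the corresponding part of the complex of section 3.1.

Let ${\cal A}(U)$ consist of smooth forms on the closure of $U$, with negative components vanishing on $N$ and positive components smooth in polar coordinates up to $r=0$. It maps to $\D(U)$ by inclusion and to $C(U)$ by integration. The second map is an isomorphism in cohomology by de Rham's theorem. Both maps commute with restriction, and hence with Mayer--Vietoris sequences.

Call $U$ {\it good} if $\D(U)$ is tame, the inclusion of ${\cal A}(U)$ is an isomorphism in cohomology, and $[\T(U)]=[\tau(U)]$.

If $U$, $V$ and $Y$ in Appendix A are good, then so is $W$. Tameness was shown there, and the five lemma gives the statement about cohomology. Reidemeister torsion obeys (\ref{glue}) with the same $\tau_\delta$, by Milnor's formula \cite[Theorem 3.2]{milnor} for the sequence
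\[
0\to C(W)\to C(U)\oplus C(V)\to C(Y)\to0 .
\]
Subtracting the two identities gives $[\T(W)]=[\tau(W)]$.

Two kinds of sets are good to begin with. The first is a Lipschitz domain inside a ball away from $\Sigma$. Its tameness and cohomology follow from Hodge theory with absolute boundary conditions, after rounding corners by a bi-Lipschitz map. The second is a product neighborhood of a small part of $\Sigma$, which we have just analyzed. On either kind, $\omega$ and $\omega'$ are trivial. The two analytic complexes are then unitarily isomorphic, compatibly with the two finite complexes. In corresponding bases, $[\T]=[\tau]=0$.

Now let $W$ be a domain whose closure avoids $\Sigma$. Cover its closure by finitely many small closed balls in general position. Let $B$ be one of them and $B'$ a slightly larger open ball. Write
\[
W=(W\setminus B)\cup(W\cap B'),
\]
and take for $\beta$ a bump function supported in $B'$. The second set and the intersection lie in $B'$, so they are good. The first set is covered by fewer balls. By induction, $W$ is good.

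The same induction, with balls in $\Sigma$ in place of balls in $Q$, shows that a tubular neighborhood of $\Sigma$ containing $N$ is good. Finally, $Q$ is the union of such a neighborhood and the complement of a slightly smaller one. That complement and the overlap both avoid $\Sigma$. Hence $Q$ is good, which proves the theorem.

\section{Limits Of The Capacities}

We prove (\ref{limits}) by estimating $Z$ in (\ref{cap}). The estimates for $\widetilde Z$ follow by reversing the sign of $f$.

Let $\kappa\to0$, and put $A=\kappa a$. On a ball of small fixed radius $r_0$ about $p_-$, the weight is $e^{2A/r}(1+O(\kappa))$, and the metric is Euclidean up to a factor $1+O(r_0^2)$. The trial function $1-e^{-2A/r}$, cut off near $r_0$, is a limit of admissible ones. Up to these factors it has energy $8\pi A+O(A^2)$.

For a lower bound, apply Cauchy--Schwarz along each ray, using $\int_0^\infty e^{-2A/r}r^{-2}dr=1/2A$. Up to the same factors, the energy of any admissible $u$ is at least
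\begin{equation}\label{ray}
2A\int_{{\bf S}^2}|1-u(r_0,\cdot)|^2 .
\end{equation}
Outside the balls about $p_\pm$, the weight is bounded below and $\omega$ has no flat section. So if $u$ has energy $O(A)$, the Poincar\'e and trace inequalities give $\int_{{\bf S}^2}|u(r_0,\cdot)|^2=O(A)$. Letting $\kappa\to0$ and then $r_0\to0$, we find $Z/8\pi A\to1$.

Now let $\kappa\to\infty$, and fix $\epsilon>0$. There is a flat unit section on the component of $\{f<c_--\epsilon\}$ around $p_-$. Cutting it off between the levels $c_--2\epsilon$ and $c_--\epsilon$ gives $Z\le Ce^{-2\kappa(c_--2\epsilon)}$.

Conversely, let $W$ be the component of $\{f<c_-+\epsilon\}$ around $p_-$. For $\kappa\ge1$,
\[
Z\ge e^{-2(\kappa-1)(c_-+\epsilon)}\,\inf_u\int_We^{-2f}|du|^2 .
\]
The infimum is positive. Otherwise, by (\ref{ray}) and the Poincar\'e inequality, a minimizing sequence would converge locally to a nonzero flat section on $W$, where $\omega$ is non-trivial. Hence $\kappa^{-1}\log Z\to-2c_-$, and similarly $\kappa^{-1}\log\widetilde Z\to2c_+$. Substituting in (\ref{dipole}) gives (\ref{limits}).

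\end{document}
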